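# The modality of an arbitrary representation of a reductive group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula, in terms of weights and roots, for the modality of every representation $V$ of a reductive group $G$ in characteristic zero. The modality also equals half the dimension of the symplectic reduction of $V\oplus V^*$. We deduce that it equals $\dim V/\!/G$ for all self-dual representations, and for all representations of simple groups not of type $A_r$ ($r\ge2$) or $D_5$. We also extend Popov's classification of representations of simple groups of modality at most 2 from irreducible to arbitrary representations.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$, maximal torus $T$ and root system $R$. The *modality* of a $G$-variety $X$ is
$$\operatorname{mod}(G:X)=\max_d\,(\dim X_d-d),\qquad X_d=\{x\in X:\dim Gx=d\},$$
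where $\dim\emptyset=-\infty$. It vanishes exactly when there are finitely many orbits. For a module $V$ we also write $\operatorname{mod}V$, and we have
$$\operatorname{mod}V\ \ge\ \operatorname{tr.deg}k(V)^G\ \ge\ \dim V/\!/G. \tag{1}$$
The module is *modality-regular* if the first inequality is an equality. The second is an equality when $G$ is semisimple.

### Previous results

Popov [P] proved that, for an irreducible module of a simple group and $m\le2$, one has $\operatorname{mod}V=m$ if and only if $\dim V/\!/G=m$. He listed these modules; the list is recalled in §5. He also proved modality-regularity for all $SL_2$-modules, and the equality $\operatorname{mod}V=\dim V/\!/G$ for visible modules. These include Vinberg's $\theta$-representations [V].

Schwarz [S] (see also [HS, §3]) proved that an irreducible module of a simple group whose algebra of invariants is not polynomial is 2-large. In particular, its modality is $\dim V-\dim G$. Together, [P] and [S] determine the modality of all irreducible modules of simple groups.

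Modules with finitely many orbits were studied by classification in [Ka1, KKY]. For quivers, the modality is known from the work of Kac [Ka2] and Crawley-Boevey [CB], who also characterized flatness of the moment map. Finiteness criteria using Tits forms are known for certain multiple and double flag varieties [MWZ, FN]. I know of no earlier version of formula (2) below for general representations.

### New results

For a subtorus $S\subseteq T$, put
$$\delta_X(S)=\dim X^S-\dim\mathfrak g^S+\dim S.$$
Let $\mu:T^*X\to\mathfrak g^*$ be the moment map, $\langle\mu(x,\xi),a\rangle=\xi(ax)$.

**Theorem A.** *Let $X=Y\times F$, where $Y$ is a smooth irreducible affine $G$-variety and $F=K/P$ is a flag variety of a connected reductive group $K$, on which $G$ acts through a homomorphism $G\to K$. Either factor may be a point. Then*
$$\operatorname{mod}(G:X)=\max_{S\subseteq T}\delta_X(S).$$
*If $X$ is affine, this number also equals $\frac12\dim\big(\mu^{-1}(0)/\!/G\big)$.*

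*In particular, for every $G$-module $V$ with weight spaces $V_\chi$,*
$$\boxed{\ \operatorname{mod}V=\max_E\Big(\sum_{\chi\in E}\dim V_\chi-|R\cap E|-\dim E\Big)\ }\tag{2}$$
*where $E$ runs over the finitely many subspaces of $X^*(T)\otimes\mathbb Q$ spanned by weights of $V$, including $E=0$.*

The next theorem extends Popov's invariant-theoretic characterization to all modalities and to reducible modules.

**Theorem B.** *One has $\operatorname{mod}V=\dim V/\!/G$, and hence $V$ is modality-regular, in each of the following cases:*

1. *$G$ is any connected reductive group and $V\cong V^*$.*
2. *$G$ is simple, not of type $A_r$ ($r\ge2$) or $D_5$, and $V$ is arbitrary.*

*The groups $SL_n$ ($n\ge3$) and $Spin_{10}$ have modules that are not modality-regular.*

Write $\Lambda^j=\Lambda^jk^n$ and $\mathrm{Sym}^j=\mathrm{Sym}^jk^n$. Let $\Delta$ denote a spin or half-spin module, $V(\varpi_i)$ a fundamental module, and $aV$ the sum of $a$ copies of $V$. A trivial summand adds its dimension to the modality, so the following theorem completes the classification in modality $\le2$ for simple groups.

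**Theorem C.** *Let $G$ be simple and simply connected, and let $V$ be reducible with $V^G=0$. Then $\operatorname{mod}V\le2$ if and only if, up to automorphisms of $G$ and replacing summands by their duals, $V$ occurs in this table.*

| $G$ | modality 1 | modality 2 |
|---|---|---|
| $SL_n$ | $2k^n$ ($n\ge2$); $\Lambda^2\oplus k^n$ ($n\ge4$); $\Lambda^3\oplus k^6$ ($n=6$) | $3k^n$ ($n\ge3$); $\mathrm{Sym}^2\oplus k^n$ ($n\ge2$); $\Lambda^2\oplus2k^n$ ($n\ge4$); $2\Lambda^2$ ($n=5$); $\Lambda^3\oplus k^7$ ($n=7$) |
| $Sp_n$, $n\ge4$ even | $2k^n$; $V(\varpi_2)\oplus k^4$ ($n=4$) | $V(\varpi_2)\oplus k^6$ and $V(\varpi_3)\oplus k^6$ ($n=6$) |
| $Spin_n$, $n\ge7$ | none | $k^n\oplus\Delta$ ($n=7,8,10,12$); $2\Delta$ ($n=10$) |

The proofs of Theorems A and B(1) use no classification. They measure subsets of $\mu^{-1}(0)$ by the rank of the symplectic form. This is twice the "symplectic dimension" of Aizenbud and Gourevitch [AG], who related it to modality. We show that this rank is unchanged under limits along one-parameter subgroups, which reduces the problem to fixed points of tori.

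The argument is in the spirit of proofs that nilpotent cones are isotropic [Gi]. The shape of the formula was suggested by [CB] and by the cohomological decompositions in [He, BDIKP]. No results of these four papers are used.

## 2. The rank of the symplectic form

Let $X$ be as in Theorem A. Put $M=T^*X$, with symplectic form $\omega$, and let $N=\mu^{-1}(0)$, with its reduced structure. The fibre of $N\to X$ over $x$ is the annihilator of $\mathfrak gx$. This gives the well-known identity
$$\dim N=\dim X+\operatorname{mod}(G:X). \tag{3}$$

The moment map is equivariant and satisfies $\langle d\mu_m(v),a\rangle=\pm\omega(am,v)$. Hence, for a smooth subvariety $Z\subseteq N$ and $m\in Z$,
$$\omega(\mathfrak gm,T_mZ)=0,\qquad \omega(\mathfrak gm,\mathfrak gm)=0. \tag{4}$$
Here and below, subvarieties are locally closed.

The variety $T^*Y$ is affine, and $T^*F$ is a subbundle of $F\times(\operatorname{Lie}K)^*$. We can therefore fix a closed equivariant embedding
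$$M\subseteq W\times\mathbb P(W'),$$
where $W$ and $W'$ are $G$-modules. If $X$ is affine, we take $W'=k$.

For a constructible set $C\subseteq M$, let $\operatorname{rk}C$ be the maximal rank of $\omega|_{T_mZ}$, over all smooth subvarieties $Z\subseteq C$ and all $m\in Z$. Put $\operatorname{rk}\emptyset=-\infty$. The first lemma is essentially contained in [AG, §2].

**Lemma 1.**

(a) *$\operatorname{rk}(C\cup C')=\max(\operatorname{rk}C,\operatorname{rk}C')$.*

(b) *For a morphism $f:A\to M$, the number $\operatorname{rk}f(A)$ is the maximal rank of the restriction of $f^*\omega$ to a smooth subvariety of $A$.*

*Proof.* A 2-form on a smooth irreducible variety has its maximal rank on a dense open subset. If $Z\subseteq C\cup C'$ is irreducible, one of $C,C'$ contains a dense open subset of $Z$. This proves (a).

If $A'\to Z$ is a dominant morphism of smooth irreducible varieties, generic smoothness shows that a 2-form on $Z$ and its pullback have the same generic rank. Every smooth irreducible $A'\subseteq A$, after shrinking, dominates a smooth subvariety $Z\subseteq f(A)$. Conversely, every smooth irreducible $Z\subseteq f(A)$ is dominated by the smooth locus of some component of $f^{-1}(Z)$. This proves (b). ∎

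**Lemma 2.** *If $C\subseteq N$ is constructible and $L\subseteq G$ is a closed subgroup, then $\operatorname{rk}(LC)=\operatorname{rk}C$.*

*Proof.* By Lemma 1(a), we may assume that $C$ is a smooth subvariety. By (4) and the invariance of $\omega$, the action map and the second projection $L\times C\to M$ pull $\omega$ back to the same form. Apply Lemma 1(b) to both maps. ∎

For a cocharacter $\lambda$ of $T$, let $M_\lambda$ be the set of $m\in M$ for which $p_\lambda(m)=\lim_{t\to0}\lambda(t)m$ exists. The pair $(M_\lambda,p_\lambda)$ depends only on the signs of $\lambda$ on the weights of $W$ and on the differences of weights of $W'$. Thus **only finitely many such pairs occur**.

**Lemma 3.** *If $C\subseteq M_\lambda$ is constructible, then $p_\lambda(C)$ is constructible and $\operatorname{rk}p_\lambda(C)=\operatorname{rk}C$.*

*Proof.* Grade $W$ and $W'$ by $\lambda$. Then $M_\lambda=M\cap(W_{\ge0}\times\mathbb P(W'))$. By Lemma 1(a), we may assume that $C$ is a smooth subvariety and that the lowest degree $j$ occurring in $w'$ is the same for all $(w,[w'])\in C$. The formula
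$$h_t(w,[w'])=\Big(\sum_{i\ge0}t^iw_i,\ \Big[\sum_{i\ge j}t^{i-j}w'_i\Big]\Big)$$
defines a morphism $\mathbb A^1\times C\to M$, with $h_0=p_\lambda$ and $h_t=\lambda(t)$ for $t\ne0$. We have $h_t^*\omega=\omega|_C$ for $t\ne0$, and hence also for $t=0$. Apply Lemma 1(b). ∎

We use the Hilbert–Mumford theorem in the following form [Ke, Thm. 1.4]. For a point $w$ of an affine variety acted on by a reductive group, some one-parameter subgroup takes $w$, in the limit, into the closed orbit contained in its orbit closure.

**Lemma 4.** *Let $S\subseteq T$ be a subtorus and $L=Z_G(S)$. Suppose $m\in M^S$ and $\dim L_m>\dim S$. Then $gm\in M_\lambda$ for some $g\in L$ and some cocharacter $\lambda$ of $T$ whose image is not contained in $S$.*

*Proof.* Let $w\in W^S$ be the first component of $m$. Its stabilizer in the reductive group $L/S$ has positive dimension.

If $Lw$ is closed, this stabilizer is reductive by Matsushima's theorem, so it contains a nontrivial one-parameter subgroup. If $Lw$ is not closed, apply the Hilbert–Mumford theorem. In both cases, $w$ has a limit along a nontrivial one-parameter subgroup of $L/S$.

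A positive multiple of this subgroup lifts to $L$, and the lift is $L$-conjugate into $T$. Its image is not contained in the central torus $S$. Since $\mathbb P(W')$ is complete and $M$ is closed, $m$ also has a limit along it. ∎

## 3. Proof of Theorem A

We use the standard fact that the fixed locus of a reductive group in a smooth variety is smooth, and that its tangent spaces are the spaces of fixed tangent vectors. Put $r=\operatorname{rk}N$.

**Step 1: $\delta_X(S)\le\operatorname{mod}(G:X)$ for every $S$.**

We may assume $X^S\neq\emptyset$. Choose a smooth irreducible open subset $Z\subseteq X^S$ of dimension $\dim X^S$ that is contained in a single $X_d$. For $z\in Z$,
$$\mathfrak gz\cap T_zZ\subseteq(\mathfrak gz)^S=\mathfrak g^Sz,$$
and the last space has dimension at most $\dim\mathfrak g^S-\dim S$. The differential of $G\times Z\to X$ at $(1,z)$ therefore has rank at least $d+\delta_X(S)$. The image of this morphism lies in $X_d$, so $\dim X_d-d\ge\delta_X(S)$.

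**Step 2: $2\operatorname{mod}(G:X)\le r$.**

Put $n=\dim X$ and $c=\operatorname{mod}(G:X)$. By (3), $N$ has a smooth point whose tangent space has dimension $n+c$. Its orthogonal complement in the $2n$-dimensional tangent space of $M$ has dimension $n-c$. So $\omega$ has rank at least $2c$ on it.

**Step 3: $r\le2\delta_X(S)$ for some $S$.**

Choose a subtorus $S\subseteq T$ of maximal dimension subject to $\operatorname{rk}N^S=r$. This is possible because the trivial torus satisfies the condition. Put $L=Z_G(S)$ and
$$C=\{m\in N^S:\dim L_m>\dim S\}.$$

By Lemma 4, $C$ is covered by finitely many sets $L(N^S\cap M_\lambda)$ for which the torus $S'=S\cdot\lambda(\mathbb G_m)$ is larger than $S$. Since $N^S$ is closed and $T$-stable, $p_\lambda$ maps $N^S\cap M_\lambda$ into $N^{S'}$. Lemmas 2 and 3 and the choice of $S$ give
$$\operatorname{rk}L(N^S\cap M_\lambda)\le\operatorname{rk}N^{S'}<r.$$
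Thus $\operatorname{rk}C<r$. By Lemma 1(a), there are a smooth subvariety $Z\subseteq N^S\setminus C$ and a point $m=(x,\xi)\in Z$ such that $\omega|_{T_mZ}$ has rank $r$.

The space $Q=(T_mM)^S$ is symplectic. The $S$-equivariant exact sequence
$$0\to T_x^*X\to T_mM\to T_xX\to0$$
gives $\dim Q=2\dim(T_xX)^S\le2\dim X^S$.

Since $m\notin C$, the subspace $I=\mathfrak g^Sm\subseteq Q$ has dimension $\dim\mathfrak g^S-\dim S$. By (4), $I$ is isotropic and $T_mZ$ lies in its orthogonal complement in $Q$. Consequently
$$r\le\dim Q-2\dim I\le2\delta_X(S).$$

Steps 1–3 prove
$$\operatorname{mod}(G:X)=\max_S\delta_X(S)=r/2.$$

**Step 4: formula (2).**

Subtori $S$ correspond to subspaces $E\subseteq X^*(T)\otimes\mathbb Q$, where $E$ is spanned by the characters trivial on $S$. The expression in (2) is then $\delta_V(S)$. Replacing $E$ by the span of the weights of $V$ that it contains does not decrease this expression. This proves (2).

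**Step 5: $r=\dim N/\!/G$ when $X$ is affine.**

For a reductive subgroup $H\subseteq G$, let $M_H$ be the set of points with closed orbit and stabilizer exactly $H$. By Luna's slice theorem [L1], $M_H$ is open in $M^H$, and it is nonempty for only finitely many conjugacy classes of $H$. Put $N_H=N\cap M_H$ and $N_{\rm cl}=\bigcup_HGN_H$.

By the Hilbert–Mumford theorem, $N$ is a finite union of sets $G\big(N\cap p_\lambda^{-1}(N_{\rm cl})\big)$. Lemmas 1–3 give
$$r=\operatorname{rk}N_{\rm cl}=\max_H\operatorname{rk}N_H.$$
Let $\pi:N\to N/\!/G$ be the quotient map. The sets $\pi(N_H)$ cover $N/\!/G$, so it suffices to prove $\operatorname{rk}N_H=\dim\pi(N_H)$.

Put $e=\dim(\mathfrak g/\mathfrak h)^H=\dim\operatorname{Norm}_G(H)/H$. The map $\mu$ sends $M^H$ into the $e$-dimensional space $((\mathfrak g/\mathfrak h)^*)^H$.

Let $m\in N_H$. Then $I=(\mathfrak gm)^H$ is an $e$-dimensional isotropic subspace of the symplectic space $Q=(T_mM)^H$. The nontrivial $H$-isotypic components of $\mathfrak gm$ are orthogonal to $Q$. Hence the kernel of $d\mu_m|_Q$ is the orthogonal complement $I^\perp$ of $I$ in $Q$, which has codimension $e$.

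Thus $\mu|_{M^H}$ is a submersion at $m$, and $N_H$ is smooth with tangent space $I^\perp$. The radical of $\omega$ on $I^\perp$ is $I$, so $\operatorname{rk}N_H=\dim N_H-e$. The fibres of $\pi|_{N_H}$ are free orbits of $\operatorname{Norm}_G(H)/H$, so also $\dim\pi(N_H)=\dim N_H-e$. ∎

**Corollary 5.** *Let $X$ be as in Theorem A and let $V$ be a $G$-module.*

(a) *$X$ has finitely many orbits if and only if $\dim X^S\le\dim\mathfrak g^S-\dim S$ for every subtorus $S$.*

(b) *$V$ has finitely many orbits if and only if $\mu^{-1}(0)/\!/G$ is a point.*

(c) *The moment map of $V$ is flat if and only if $\operatorname{mod}V=\dim V-\dim G$, and this holds if and only if*
$$\dim V/V^S\ge\dim\mathfrak g/\mathfrak g^S+\dim S\quad\text{for every subtorus }S.$$

*Proof.* Parts (a) and (b) follow from Theorem A; in (b) the quotient is connected because $N$ is a cone. For (c), the homogeneous map $\mu$ is flat exactly when $\dim N=2\dim V-\dim G$. Now use (3) and Theorem A. ∎

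For $X=K/P$, part (a) is a numerical criterion for finiteness of $G\backslash K/P$, valid for every connected reductive subgroup $G\subseteq K$. Part (c) extends the flatness criterion of [CB, Thm. 1.1] from quivers to all representations.

**Remark.** The formula fails for general smooth projective varieties. Let $G=SL_2$ and $X=G\times^B\mathbb P^2$, where the Borel subgroup $B$ acts through $T$ with isolated fixed points. Then $\operatorname{mod}(G:X)=1$, whereas $\delta_X(1)=\delta_X(T)=0$.

## 4. Proof of Theorem B

### Self-dual modules

Choose $S$ with $\delta_V(S)=\operatorname{mod}V$. Put $L=Z_G(S)$, a connected group. The $L$-module $U=V^S$ is self-dual.

Since $k[U]$ is factorial, every rational $L$-invariant has the form $f_1/f_2$, where $f_1,f_2$ are semi-invariants of the same weight $\chi$. Each graded piece of $k[U]$ is self-dual, so there is a nonzero semi-invariant $h$ of weight $-\chi$. Then $f_1/f_2=(f_1h)/(f_2h)$ is a quotient of polynomial invariants. By Rosenlicht's theorem,
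$$\dim U/\!/L=\operatorname{tr.deg}k(U)^L\ge\dim U-\dim L/S=\operatorname{mod}V.$$

By Luna's theorem [L2], the morphism $V^S/\!/\operatorname{Norm}_G(S)\to V/\!/G$ is finite. Since $L$ has finite index in $\operatorname{Norm}_G(S)$, we obtain $\dim V/\!/G\ge\operatorname{mod}V$. Together with (1), this proves Theorem B(1).

### Some tools

We record three facts for use here and in §5.

**(T1)** Replacing a summand of $V$ by its dual changes neither $\delta_V$ nor $\operatorname{mod}V$.

**(T2)** Suppose $U$ is *stable*, meaning that its general orbits are closed, and let $H$ be its generic stabilizer. Then
$$\dim(U\oplus V')/\!/G=\dim U/\!/G+\dim V'/\!/H.$$
Indeed, the general fibre of $(U\oplus V')/\!/G\to U/\!/G$ is $V'/\!/H$.

**(T3)** If the action extends to a group $G'\supseteq G$, then $\operatorname{mod}(G:V)\le\operatorname{mod}(G':V)+\dim G'/G$. This follows from $\dim Gv\ge\dim G'v-\dim G'/G$.

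The generic stabilizers quoted below are classical; see [E] and the summary table of [PV]. We give their identity components up to isogeny.

### Arbitrary modules of simple groups

We may assume that $G$ is simply connected and $V^G=0$. Outside types $A_r$ ($r\ge2$), $D_r$ ($r$ odd) and $E_6$, all modules are self-dual. It remains to treat $E_6$ and $D_r$ with $r\ge7$ odd.

Call $V$ *flat* if it satisfies Corollary 5(c). A flat module satisfies $\operatorname{mod}V=\dim V/\!/G$, because $\dim V/\!/G\ge\dim V-\dim G$ for semisimple $G$. The criterion in Corollary 5(c) shows that:

- a module containing a flat submodule is flat;
- $\mathfrak g\oplus U$ is flat for every nontrivial $U$, since $\dim U/U^S\ge\dim S$.

By Theorem B(1), a self-dual module with finite generic stabilizer is also flat.

By Schwarz's theorem quoted in §1, we may assume that each irreducible summand of $V$ has a polynomial algebra of invariants. By [KPV], the possible summands, up to duality, are:

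- for $E_6$, the adjoint module and the 27-dimensional module $U$;
- for $D_r$, the module $k^{2r}$, its traceless symmetric square, the adjoint module and, only when $r=7$, the half-spin module $U$.

The cases $r\ge9$ are therefore self-dual. For $E_6$ and $D_7$, write $V=aU\oplus bU^*\oplus V_0$, where $V_0$ is the sum of the self-dual irreducible summands.

The module $U$ is stable and has $\operatorname{mod}U=\dim U/\!/G=1$ by [P]. Its generic stabilizer is $F_4$ or $G_2\times G_2$ respectively, and all modules of these groups are self-dual. By (T2), and since $\dim V^*/\!/G=\dim V/\!/G$, the number $\dim V/\!/G$ depends only on $V_0$ and $s=a+b$. By (T1), so does $\operatorname{mod}V$. Theorem B(1) thus settles even $s$. Assume that $s$ is odd.

*Type $E_6$.* The $E_6\times SL_3$-module $U\otimes k^3$ is a $\theta$-representation of rank 3, arising from a $\mathbb Z/3$-grading of $E_8$ [V]. Its modality is 3 by [P]. By (T3),
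$$\operatorname{mod}(E_6:3U)\le3+8=81-78.$$
So $3U$ is flat. If $s=1$, then either $V=U$ or $V$ contains the flat module $U\oplus\mathfrak g$, up to duality.

*Type $D_7$.* As a $G_2\times G_2$-module, $U^*$ is $(k\oplus k^7)\otimes(k\oplus k^7)$. Already $SO_7\times SO_7$ has finite generic stabilizer on $k^7\otimes k^7$. Hence $U\oplus U^*$ has finite generic stabilizer and is flat. The traceless symmetric square is flat for the same reason, and $U\oplus\mathfrak g$ is flat.

This leaves $V=U\oplus c\,k^{14}$ with $c\ge1$. Write $V=k^{14}\oplus V'$ and let $S$ be a subtorus.

If $(k^{14})^S=0$, then $\delta_V(S)=\delta_U(S)\le1\le\dim V/\!/G$. Otherwise $S$ fixes a non-isotropic vector, so it lies in a subgroup $H\cong Spin_{13}$. As an $H$-module, $k^{14}\cong k\oplus\mathfrak g/\mathfrak h$. Theorems A and B(1) for $H$, followed by (T2), give
$$\delta_V(S)=1+\dim V'^S-\dim\mathfrak h^S+\dim S\le1+\dim V'/\!/H=\dim V/\!/G.$$
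This proves Theorem B(2).

*The excluded groups.* For $n\ge3$, the $SL_n$-module $2k^n$ has an open orbit but positive modality [P]. The $Spin_{10}$-module $2\Delta$ has generic stabilizer $G_2$, so its quotient has dimension $32-45+14=1$. Its modality is 2, as shown in §5.2. ∎

## 5. Proof of Theorem C

Popov's list [P] of nontrivial irreducible modules of modality $\le2$ is as follows, up to automorphisms.

- **Modality 0:** $k^n$ for $SL_n$ and $Sp_n$; $\Lambda^2$ for $SL_n$ with $n\ge5$ odd; $\Delta$ for $Spin_{10}$.
- **Modality 1:** for $SL_n$, the modules $\mathrm{Sym}^2$, $\Lambda^2$ ($n\ge4$ even), $\Lambda^3$ ($n=6,7,8$) and $\mathrm{Sym}^3$ ($n=2$); for $Spin_n$, the modules $k^n$ and $\Delta$ ($n=7,8,9,11,12,14$); $V(\varpi_2)$ for $Sp_4$; $V(\varpi_3)$ for $Sp_6$; the smallest modules of $G_2,E_6,E_7$.
- **Modality 2:** $\mathrm{Sym}^4$ for $SL_2$; $\mathrm{Sym}^3$ for $SL_3$; the adjoint modules of $SL_3,Sp_4,G_2$; $\Delta$ for $Spin_{13}$; $V(\varpi_2)$ for $Sp_6$; the smallest module of $F_4$.

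In each case the modality equals the dimension of the quotient. Those of positive modality are stable.

Taking products of families of orbits shows that
$$\operatorname{mod}(V\oplus V')\ge\operatorname{mod}V+\operatorname{mod}V'.$$

If $U$ is in the list and has positive modality, then $\operatorname{mod}(2U)\ge3$. Indeed, $U\oplus U^*$ has three algebraically independent invariants: one from each summand, and the pairing. The pairing is independent of the other two because it is nonconstant on a product of nonzero orbits.

Now let $V$ be reducible with $V^G=0$ and $\operatorname{mod}V\le2$. Its summands lie in Popov's list, their modalities sum to at most 2, and no summand of positive modality is repeated, even up to duality. This excludes the exceptional groups.

### 5.1. Symplectic groups

Here $\operatorname{mod}V=\dim V/\!/G$ by Theorem B(1).

For $SL_2$ and reducible $V$, this number is $\dim V-3$. We obtain $2k^2$ and $\mathrm{Sym}^2\oplus k^2$.

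For $Sp_n$ with $n\ge4$, the module $ak^n$ has modality 1 if $a=2$, and at least 3 if $a\ge3$. The other candidates are $U\oplus ak^n$ with $U$ as below. Their modalities follow from (T2).

| $G$, $U$ | generic stabilizer | restriction of $k^n$ | $a=1$ | $a=2$ |
|---|---|---|---|---|
| $Sp_4$, $V(\varpi_2)$ | $SL_2^2$ | sum of the two standard modules | 1 | 3 |
| $Sp_4$, $\mathfrak g$ | $T$ | weights $\pm\varepsilon_1,\pm\varepsilon_2$ | 4 | 8 |
| $Sp_6$, $V(\varpi_3)$ | $SL_3$ | $k^3\oplus(k^3)^*$ | 2 | 5 |
| $Sp_6$, $V(\varpi_2)$ | $SL_2^3$ | sum of the three standard modules | 2 | 5 |

### 5.2. Spin groups

Put
$$d_n=\dim(k^n\oplus\Delta)/\!/Spin_n=1+\dim\Delta/\!/Spin_{n-1}.$$
Popov's list gives $d_8=d_{10}=d_{12}=2$ and $d_{14}=3$. The remaining values are as follows.

- For $n=7$, $\Delta$ restricts to $k^4\oplus(k^4)^*$ for $SL_4$, so $d_7=2$.
- By triality, $d_9=1+d_8=3$.
- For $n=11$, $\Delta$ has generic stabilizer $SL_5$, under which $k^{11}=k\oplus k^5\oplus(k^5)^*$. So $d_{11}=3$.

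By (1) and Theorem B(1), this settles $k^n\oplus\Delta$ for $n\ne10$.

Next consider the sum of the two different half-spin modules. For $n=8$, triality carries it to $k^8\oplus\Delta$. For $n=14$, the two modules are dual, so the sum is already excluded. For $n=12$, the generic stabilizer $SL_6$ of one acts on the other as $k^6\oplus\Lambda^3\oplus(k^6)^*$, so the sum has modality at least 3.

Finally let $n=10$. By (T1) and Theorem B(1),
$$\operatorname{mod}(2\Delta)=\dim(\Delta\oplus\Delta^*)/\!/Spin_{10}=d_{11}-1=2.$$
Hence $\operatorname{mod}(k^{10}\oplus2\Delta)\ge3$. Also $\operatorname{mod}(3\Delta)\ge48-45=3$. For every subtorus,
$$2\delta_{k^{10}\oplus\Delta}=\delta_{2k^{10}}+\delta_{2\Delta}\le3+2.$$
Together with $d_{10}=2$, this gives $\operatorname{mod}(k^{10}\oplus\Delta)=2$.

### 5.3. The groups $SL_n$, $n\ge3$

Let $S\subseteq T$ be a subtorus and put $m=\dim(k^n)^S$. Group the nonzero weights of $S$ on $k^n$ into $t$ pairs $\pm\chi_j$, with multiplicities $p_j,q_j$, one of which may be zero. For $V=ak^n\oplus b\Lambda^2\oplus c\,\mathrm{Sym}^2$,
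$$\delta_V(S)=am+b\binom m2+c\binom{m+1}2-m^2+\sum_{j=1}^t\big((b+c)p_jq_j-p_j^2-q_j^2\big)+1+\dim S. \tag{5}$$
We have $\dim S\le t$. The inequality is strict if some $p_j\ne q_j$, because $\sum_j(p_j-q_j)\chi_j=0$. If $b+c\le1$, every term of the sum in (5) is at most $-1$.

For $n=3$, a reducible module containing $\mathfrak g$ or $\mathrm{Sym}^3$ has $\dim V-\dim G\ge3$ and is excluded. The following cases remain.

**(i) $V=ak^n$.** Dualizing one summand gives $a-1$ independent contractions, so $\operatorname{mod}V\ge a-1$. By (5), $\delta_V(S)\le m(a-m)$ if $m<n$, while $\delta_V(1)=n(a-n)+1$. The modality is therefore 1 for $a=2$ and 2 for $a=3$.

**(ii) $V=\Lambda^2\oplus ak^n$, $n\ge4$.** By (5),
$$\delta_V(S)\le am-\binom{m+1}2+1\le\binom a2+1.$$
On the other hand, $\dim V/\!/G\ge\min(a,3)$. For even $n$, this follows from (T2) with $H=Sp_n$. For odd $n$, use the invariants $\eta^{(n-1)/2}\wedge v_i$, where $\eta\in\Lambda^2$ and $v_i\in k^n$. So the modality is 1 for $a=1$, 2 for $a=2$, and at least 3 otherwise.

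**(iii) $V=b\Lambda^2\oplus ak^n$, $b\ge2$, $n\ge4$.** Take $S$ with $\dim S=t=\lfloor n/2\rfloor$ and all $p_j=q_j=1$. Then $m\in\{0,1\}$ and
$$\delta_V(S)=(a-1)m+(b-1)t+1.$$
This is at least 3 unless $(n,b,a)=(5,2,0)$, when it equals 2.

In that case, for arbitrary $S$, (5) reads
$$\delta_V(S)=1-m-\sum_j(p_j-q_j)^2+\dim S.$$
If all $p_j=q_j$, then $m\ge1$ and $t\le2$, so $\delta_V(S)\le2$. Otherwise $\delta_V(S)\le\#\{j:p_j=q_j\}$. This count is at most 1, since two balanced pairs would force the fifth weight to be zero. Thus $\operatorname{mod}(2\Lambda^2k^5)=2$, and moreover
$$\delta_{2\Lambda^2k^5}(S)\le1\quad\text{if }(k^5)^S=0. \tag{6}$$

**(iv) $V=\mathrm{Sym}^2\oplus V'$, with no summand $\Lambda^3$.** By (T2), we need $\dim V'/\!/SO_n\le1$. This fails if $V'$ contains $2k^n$, or $\Lambda^2$ with $n\ge4$. For $V'=k^n$, we have $\dim V/\!/G=2$, and (5) gives $\delta_V(S)\le m(3-m)/2+1\le2$. The modality is 2.

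**(v) $V=\Lambda^3\oplus V'$, $n=6,7,8$.** The generic stabilizer $H$ of $\Lambda^3$ is $SL_3\times SL_3$, $G_2$ or $SL_3$ respectively. The module $k^n$ restricts to the sum $A\oplus B$ of the two standard modules, to the 7-dimensional module, or to the adjoint module.

By (T1) and (T2), we need $\dim V'/\!/H\le1$ after any dualization of summands. This excludes the following submodules of $V'$:

- $\mathrm{Sym}^2$ for all three values of $n$, and $\Lambda^2$ for $n=7,8$, by counting dimensions;
- $k^8$ and $2k^7$, which have two and three independent invariants respectively;
- $2k^6$, since $k^6\oplus(k^6)^*$ has two independent contractions;
- $\Lambda^2k^6=A^*\oplus B^*\oplus(A\otimes B)$, which has a determinant and a contraction.

Only $\Lambda^3\oplus k^6$ and $\Lambda^3\oplus k^7$ remain. By (T2), their quotients have dimensions 1 and 2. We prove the matching upper bounds.

Let $V=\Lambda^3\oplus k^6$. By (T1), (T2) and Theorem B(1), $\operatorname{mod}(\Lambda^3\oplus2k^6)=3$. Hence
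$$\delta_V(S)=\delta_{\Lambda^3}(S)+m\le1+m,\qquad \delta_V(S)=\delta_{\Lambda^3\oplus2k^6}(S)-m\le3-m.$$
So $\delta_V(S)\le1$ unless $m=1$. If $m=1$, then $S\subseteq SL_5$ and $(k^5)^S=0$. As $SL_5$-modules,
$$\Lambda^3k^6=\Lambda^2k^5\oplus(\Lambda^2k^5)^*,\qquad \mathfrak{sl}_6=\mathfrak{sl}_5\oplus k^5\oplus(k^5)^*\oplus k.$$
Thus $\delta_V(S)$ equals the left side of (6), and is at most 1. Therefore $\operatorname{mod}V=1$.

Let $V=\Lambda^3\oplus k^7$. The $\mathbb Z$-grading of $\mathfrak e_7$ defined by the simple root $\alpha_2$ has components $\mathfrak{gl}_7$, $\Lambda^3$ and $\Lambda^6$ in degrees 0, 1 and 2, and none in higher degrees. Reducing modulo 3 exhibits $V$ as a $\theta$-representation of a group $G_0$ with Lie algebra $\mathfrak{gl}_7$.

The centre of $G_0$ scales the basic invariant of $\Lambda^3$, so its identity component acts nontrivially on the surface $V/\!/SL_7$. By [P], $\operatorname{mod}(G_0:V)=\dim V/\!/G_0\le1$. Now (T3) gives $\operatorname{mod}(SL_7:V)\le2$. This completes the proof of Theorem C. ∎

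## References

[AG] A. Aizenbud, D. Gourevitch, *Symplectic complexity of reductive group actions*, arXiv:2303.11132.

[BDIKP] C. Bu, B. Davison, A. Ibáñez Núñez, T. Kinjo, T. Pădurariu, *Cohomology of symmetric stacks*, arXiv:2502.04253.

[CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).

[E] A. G. Elashvili, *Canonical form and stationary subalgebras of points of general position for simple linear Lie groups*, Funct. Anal. Appl. 6 (1972).

[FN] L. Fresse, K. Nishiyama, *Double flag varieties of Levi type with a finite number of orbits*, arXiv:2609.21092.

[Gi] V. Ginzburg, *The global nilpotent variety is Lagrangian*, arXiv:alg-geom/9704005.

[He] L. Hennecart, *Cohomological integrality for symmetric quotient stacks*, arXiv:2408.15786.

[HS] H.-C. Herbig, G. W. Schwarz, *The Koszul complex of a moment map*, arXiv:1205.4608.

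[Ka1] V. G. Kac, *Some remarks on nilpotent orbits*, J. Algebra 64 (1980).

[Ka2] V. G. Kac, *Infinite root systems, representations of graphs and invariant theory II*, J. Algebra 78 (1982).

[KPV] V. G. Kac, V. L. Popov, E. B. Vinberg, *Sur les groupes linéaires algébriques dont l'algèbre des invariants est libre*, C. R. Acad. Sci. Paris 283 (1976).

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[KKY] T. Kimura, S. Kasai, O. Yasukura, *A classification of the representations of reductive algebraic groups which admit only a finite number of orbits*, Amer. J. Math. 108 (1986).

[L1] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[L2] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

[MWZ] P. Magyar, J. Weyman, A. Zelevinsky, *Multiple flag varieties of finite type*, Adv. Math. 141 (1999).

[P] V. L. Popov, *Modality of representations*, arXiv:1707.07720.

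[PV] V. L. Popov, E. B. Vinberg, *Invariant theory*, Encyclopaedia Math. Sci. 55, Springer, 1994.

[S] G. W. Schwarz, *Differential operators on quotients of simple groups*, J. Algebra 169 (1994).

[V] E. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR-Izv. 10 (1976).
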